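\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\boldsymbol 1}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ind}{ind}
\title{Generic nondegeneracy of central configurations\\
in the planar $(1+N)$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider all planar central configurations of one dominant mass and $N$ satellites, with $N$ arbitrary. We prove that, below a bound on the total satellite mass depending only on $N$, the masses admitting a degenerate central configuration lie in an algebraic hypersurface. Smale's question on generic nondegeneracy therefore has a positive answer on a full neighborhood of each vertex of the mass simplex. No relation among the satellite masses is imposed, and neither convexity nor separation is assumed. For every mass vector in this neighborhood there are at least $(2^N-1)(N-1)!$ central configurations. We first use Pfaffians to show that the coorbital equations are generically smooth. We then describe collision limits of arbitrary depth. A dimension count replaces any such limit by a nearby complex limit with a single collision scale, where the equations can be regularized.
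\end{abstract}

\section{Introduction}\label{sec:intro}

Smale asked whether, for almost all masses, the Newtonian potential is a Morse function on the planar shape space~\cite{Sm70,Sm71}. Exceptional masses do exist~\cite{Pal}, and the Morse-theoretic counts of central configurations are conditional on avoiding them~\cite{McC,MoeCC}. The weaker property of finiteness is known for four bodies~\cite{HM} and for five bodies outside a set of codimension two~\cite{AK}. Liu and Liu~\cite{LL} recently proved it for generic masses and any number of bodies. Their argument excludes curves of solutions, but not isolated degenerate ones.

For an arbitrary number of bodies, Xia~\cite{Xia} obtained nondegeneracy by adding successively smaller masses. With one dominant mass and comparable satellites, the continuation results of Moeckel~\cite{Moe94,Moe97} start from a limit that is assumed nondegenerate. Convex configurations were treated for three satellites in~\cite{CCLM}, and for four satellites by Xiao~\cite{Xiao}, who proved uniqueness and nondegeneracy with a threshold independent of the mass ratios. We seek such a threshold for every number of satellites and every planar configuration. Fix $N\ge2$ and write
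\begin{equation}\label{eq:masses}
 m_0=1,\qquad m_i=\eps\mu_i\quad(1\le i\le N),\qquad
 \M=\Bigl\{\mu\in\R_{>0}^N:\sum_i\mu_i=1\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
There are $\delta_N>0$ and a nonzero real polynomial $P_N$ with the following property. If $\mu\in\M$, $0<\eps<\delta_N$ and $P_N(m_1,\dots,m_N)\ne0$, then every planar central configuration of the masses \eqref{eq:masses} is nondegenerate on the $(2N-2)$-dimensional shape space.
\end{theorem}

Configurations are identified under translations, rotations and positive scaling. For the masses in Theorem~\ref{thm:main}, they are finite in number, depend analytically on the masses locally, and satisfy the Morse inequalities. Those inequalities give a lower bound of order $(N+1)!\log N$~\cite{McC}. Our description of the limits gives a bound that is exponentially larger and has no exceptional masses.

\begin{theorem}\label{thm:count}
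The constant $\delta_N$ can be chosen so that, for every $\mu\in\M$ and $0<\eps<\delta_N$, the masses \eqref{eq:masses} have at least $(2^N-1)(N-1)!$ planar central configurations.
\end{theorem}

We do not settle Smale's question for masses without a dominant body, and $\delta_N$ is not explicit.

The proof begins with generic smoothness of the coorbital equations. This alone does not exclude open sets of degenerate masses accumulating at $\eps=0$ along special or vanishing mass ratios. Near such ratios, satellites may form nested clusters around degenerate equilibria. Instead of regularizing each cluster type, as is done in~\cite{Xiao}, we pass to a generic complex limit of the offending family and show that its dimension leaves no room for nested clusters. The cluster equations go back to~\cite{Moe97}, and our ratio coordinates are modeled on the compactification of Fulton and MacPherson~\cite{FM}. The skew-symmetric form of the mass equations comes from the inverse problems in~\cite{AM,RS}.

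\section{Coorbital and collinear equations}\label{sec:coorbital}

For complex angles $\theta_1,\dots,\theta_k$, put $r_{ab}=r_{ba}=2\sin((\theta_b-\theta_a)/2)$ when $a<b$, and assume $r_{ab}\ne0$. Define
\begin{equation}\label{eq:AV}
 A_{ab}=\sin(\theta_b-\theta_a)(r_{ab}^{-3}-1),\quad A_{aa}=0,\qquad
 V=\sum_{a<b}M_aM_b\Bigl(\frac1{r_{ab}}+\frac{r_{ab}^2}2\Bigr).
\end{equation}
The matrix $A$ is skew, and $\partial_{\theta_a}V=M_a(AM)_a$. The coorbital equations are $AM=0$. Real coorbital configurations in a given cyclic order correspond to $\theta_1<\dots<\theta_k<\theta_1+2\pi$.

Put $t_a=e^{\mathrm i(\theta_a-\theta_1)/2}$. We call the angles \emph{independent} if $t_2,\dots,t_k$ are algebraically independent over $\Q$. Statements about independent angles will be tested on tuples
\begin{equation}\label{eq:nested}
 x_1=0,\qquad x_a=\tau^{n+1-a}(1+o(1))\quad(2\le a\le n),\qquad\tau\downarrow0.
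\end{equation}
Such tuples can be chosen in any nonempty Zariski open set.

\begin{lemma}\label{lem:pf}
Let $B$ be skew, with $B_{ab}=\sigma_{ab}x_b^{-2}(1+o(1))$ for $a<b$, where $\sigma_{ab}=\pm1$ and $x$ is as in \eqref{eq:nested}. For small $\tau$, all principal Pfaffians of even order are nonzero. If $n$ is odd, $\ker B$ is spanned by a vector $M^0$ with $M^0_n=1$ and $0\ne M^0_a\to0$ for $a<n$. If also every $\sigma_{ab}=1$, then
\begin{equation}\label{eq:M0}
 M^0_{2j-1}\sim-M^0_{2j}\sim\tau^2M^0_{2j+1}.
\end{equation}
\end{lemma}
\begin{proof}
In a perfect matching of $i_1<\dots<i_{2l}$, list the larger endpoints in increasing order. The $j$th is at least $i_{2j}$, with equality for all $j$ only for the consecutive matching. That matching therefore dominates the Pfaffian, which is asymptotic to $\pm\prod_jx_{i_{2j}}^{-2}$. The sign is positive if all $\sigma_{ab}=1$. For odd $n$, the kernel is spanned by the vector with entries $(-1)^{a+1}\Pf B^{(a)}$, where $B^{(a)}$ omits the index $a$. Comparing these entries gives the remaining claims.
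\end{proof}

At $\theta=x$ we have $A_{ab}\sim x_b^{-2}$. Hence, for independent angles, no principal Pfaffian of $A$ of even order vanishes. Now insert a massless point at any place in the order. Its equation involves the even function
\[
 \beta(t)=\frac{\cos(t/2)}{4\sin^2(t/2)}=t^{-2}+O(1)\qquad(t\to0).
\]

\begin{lemma}\label{lem:probe}
Let $n$ be odd, let $\theta_1,\dots,\theta_n$ be independent, and let $M^0$ span $\ker A$. For any monotone sequence of signs $\sigma_1,\dots,\sigma_n$, all zeros of
\[
 g(\theta)=\sum_aM^0_a\bigl(\sigma_a\beta(\theta_a-\theta)-\sin(\theta_a-\theta)\bigr)
\]
are simple.
\end{lemma}
\begin{proof}
The tuples for which $g$ has a multiple zero form a constructible set defined over $\overline\Q$. If it contains an independent tuple, it contains a nonempty Zariski open set. We may thus suppose that $\theta_a=x_a$ as in \eqref{eq:nested}, that $M^0$ is as in Lemma~\ref{lem:pf}, and that $g$ has a multiple zero $\theta$ along a sequence $\tau\to0$. Adding $2\pi$ to $\theta$ reverses every $\sigma_a$, so assume $|\operatorname{Re}\theta|\le\pi$. We pass to subsequences freely.

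If $|\operatorname{Im}\theta|\to\infty$, then $g(\theta)\sim\sin\theta\ne0$. Near a finite nonzero limit of $\theta$, the function $g$ converges uniformly to
\[
 \cos(\theta/2)\,\frac{\sigma_n+8\sin^3(\theta/2)}{4\sin^2(\theta/2)},
\]
whose zeros are simple. Hence $\theta\to0$, and
\[
 g(\theta)=\sum_a\sigma_aM^0_a(\theta-x_a)^{-2}+O(1).
\]
If $\theta/x_{2j}\to1$, the term $a=2j$ dominates. If $x_{2j}\ll|\theta|\ll x_{2j+2}$, with $x_0=0$ and $x_{n+1}=1$, the term $a=2j+1$ dominates. Indeed, by \eqref{eq:M0}, the ratios of the earlier and later terms to it are respectively
\[
 O\bigl(\tau^2+x_{2j}^2/|\theta|^2\bigr)\quad\text{and}\quad
 O\bigl(\tau^2+|\theta|^2/x_{2j+2}^2\bigr).
\]
In both cases $g(\theta)\ne0$.

It remains that $\theta/x_{2j}\to z\in\C\setminus\{0,1\}$ for some $j$. After rescaling, $g$ converges uniformly near $z$ to
\[
 \frac{c_1}{z^2}+\frac{c_2}{(1-z)^2}+c_3,\qquad
 (c_1,c_2,c_3)=(\sigma_{2j-1},-\sigma_{2j},\sigma_{2j+1}).
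\]
At a multiple zero, $c_1z^{-3}=c_2(1-z)^{-3}=-c_3$. Then $|z|=|1-z|=1$, so $z^3=(1-z)^3=-1$ and $c_1=c_2=c_3$. This contradicts the monotonicity of $\sigma$.
\end{proof}

\begin{proposition}\label{prop:circle}
Suppose $A(\theta)M=0$, with $M\in\C^k$ and $\sum_aM_a=1$. Then
\[
 \trdeg_\Q\Q(t,M)\le k-1.
\]
If equality holds, every $M_a$ is nonzero, and the differential of $AM$ with respect to $(\theta,M)$ has rank $k-1$.
\end{proposition}
\begin{proof}
Choose $S\ni1$ so that the $t_a$ with $a\in S\setminus\{1\}$ form a transcendence basis of $\Q(t)$, and put $n=|S|$. The angles in $S$ are independent, so the principal submatrix $A_S$ has rank $2\lfloor n/2\rfloor$. Since $M$ lies in the slice $\sum M_a=1$ of $\ker A$,
\[
 \trdeg_\Q\Q(t,M)\le(n-1)+(k-\operatorname{rank}A-1)\le k-1.
\]
Equality requires that $n$ be odd, that $\operatorname{rank}A=\operatorname{rank}A_S=n-1$, and that $M$ be a generic point of the slice over the algebraic closure of $\Q(t)$.

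In that case $\ker A$ has the following basis. One vector is $M^0$, spanning $\ker A_S$ and extended by zero. For each $b\notin S$ there is a vector $\nu^b$ supported on $S\cup\{b\}$ with $\nu^b_b=1$. The entries of $M^0$ on $S$ are nonzero, so no coordinate vanishes identically on $\ker A$. Thus every $M_a\ne0$.

Variations of $M$ give the range of $A$, which has dimension $n-1$ and is orthogonal to $\ker A$. Consider
\[
 \Delta(M)=\det\bigl((\nu^b)^T(\partial_{\theta_c}A)M\bigr)_{b,c\notin S},
\]
a homogeneous polynomial on $\ker A$. At $M^0$ this matrix is diagonal. Its $c$th entry is $g'(\theta_c)$, where $g$ is the function of Lemma~\ref{lem:probe} for the set $S$, with $\sigma_a=\operatorname{sign}(a-c)$. Since $g(\theta_c)=(AM^0)_c=0$, the lemma gives $\Delta(M^0)\ne0$. Hence $\Delta(M)\ne0$, and variations of $\theta$ supply $k-n$ further dimensions. The identity $M^TAM=0$ shows that the rank cannot exceed $k-1$.
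\end{proof}

\begin{theorem}\label{thm:coorbital}
For almost all positive $M_1,\dots,M_k$ of sum one, every real critical point of $V$ is nondegenerate modulo rotation.
\end{theorem}
\begin{proof}
For almost all $M$, the field $\Q(M)$ has transcendence degree $k-1$. By Proposition~\ref{prop:circle}, every critical point then lies in the smooth $(k-1)$-dimensional part of $\{AM=0,\ \theta_1=0,\ \sum M_a=1\}$. Apply Sard's theorem to the projection of this part to the masses.
\end{proof}

Clusters lead to equations on a line, for which a dimension bound will suffice.

\begin{lemma}\label{lem:line}
Let $K\subset\C$ be a field, $\lambda\in K$, and $\sigma_{ab}=-\sigma_{ba}=\pm1$. Let $x_1=0$, $x_2=\pm1$, $x_3,\dots,x_k$ be distinct complex numbers, and let $w\in\C^k$. Suppose that
\begin{equation}\label{eq:line}
 \lambda x_a-\sum_{b\ne a}\frac{\sigma_{ab}w_b}{(x_a-x_b)^2}
 \quad\text{is independent of }a.
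\end{equation}
Then $\trdeg_KK(x,w)\le k-1$. The inequality is strict if $\lambda\ne0$ and some $w_a$ vanishes.
\end{lemma}
\begin{proof}
Write \eqref{eq:line} as $Bw\equiv\lambda x$ modulo $\C\one$, with $B$ skew. Choose $S\supset\{1,2\}$ so that the $x_a$ with $a\in S\setminus\{1,2\}$ form a transcendence basis of $K(x)$ over $K$, and put $n=|S|$. The Pfaffians of $B$ are homogeneous and invariant under translation, so Lemma~\ref{lem:pf} applies to $B_S$. For even $n$, this matrix is invertible. For odd $n$, it has rank $n-1$ and its kernel vector has nonzero sum, so its range does not contain $\one$. In both cases $B$ has rank at least $n-1$ modulo $\C\one$. The transcendence degree is therefore at most $(n-2)+(k-n+1)$.

Now let $\lambda\ne0$ and $w_a=0$. If $k=2$, equation \eqref{eq:line} determines the other weight. If $k\ge3$, delete $a$ and renormalize the other points by translation and by the scaling $(x,w)\mapsto(\gamma x,\gamma^3w)$. Their data have transcendence degree at most $k-2$. The position of $a$ is algebraic over these data, because its equation is nontrivial when $\lambda\ne0$.
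\end{proof}

\section{Full equations and local continuation}\label{sec:full}

We use the primary-relative coordinates $q_1,\dots,q_N$ of~\cite[Section~3]{Xiao}, with multiplier one. Put $q_{ij}=q_i-q_j$, $\rho_i=|q_i|$, $r_{ij}=|q_{ij}|$, $X=\sum_i\mu_iq_i$ and $c_\eps=(1+\eps)^{-1}$. If $U$ is the potential and $I$ the moment of inertia about the center of mass, then $\Phi=(U+I/2)/\eps$ is given by
\[
 \Phi=\sum_i\mu_i\Bigl(\frac1{\rho_i}+\frac{\rho_i^2}2\Bigr)
 +\eps\sum_{i<j}\frac{\mu_i\mu_j}{r_{ij}}-\frac{\eps c_\eps}2|X|^2.
\]
We have $\nabla_{q_i}\Phi=\mu_iG_i$, where
\begin{equation}\label{eq:G}
 G_i=F(q_i)-\sum_{j\ne i}m_j\frac{q_{ij}}{r_{ij}^3}-\eps c_\eps X,
 \qquad F(q_i)=q_i-\frac{q_i}{\rho_i^3}.
\end{equation}
Central configurations correspond bijectively to the solutions of $G=0$ on the slice $q_1=(\rho_1,0)$. By homogeneity, the scaling direction splits off from $D^2\Phi$ with positive sign. Hence the shape Hessian has the same index and nullity as the Hessian of $\Phi$ on the slice; see~\cite{MoeCC}.

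Write $p\times q=\det(p,q)$. The angular equations are
\begin{equation}\label{eq:torque}
 T_i:=-\frac{q_i\times G_i}\eps
 =q_i\times\Bigl(\sum_{j\ne i}\mu_j\frac{q_{ij}}{r_{ij}^3}+c_\eps X\Bigr)=0.
\end{equation}
Since $\sum_i\mu_iT_i=0$ identically, one scalar equation in $G=0$ is redundant.

We now allow complex $m_i\ne0$ and $q_i\in\C^2$, with $\eps=\sum_{i\ge1}m_i\notin\{0,-1\}$. The dot product is extended bilinearly. The nonzero numbers $\rho_i$ and $r_{ij}=r_{ji}$ become additional variables, subject to $\rho_i^2=q_i\cdot q_i$ and $r_{ij}^2=q_{ij}\cdot q_{ij}$. Let $\mathcal Z$ be the algebraic set of solutions of $G=0$ on the slice. Let $\Sigma\subset\mathcal Z$ be the set where the differential of $G$ with respect to \emph{both positions and masses} has rank less than $2N-1$. Both sets are defined over $\Q$, and $\mathcal Z\setminus\Sigma$ is smooth of dimension $N$. A solution is \emph{physical} if $q$ is real and all $m_i,\rho_i,r_{ij}$ are positive.

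The following maximum principle will be used several times.

\begin{lemma}\label{lem:max}
Let $(Lx)_a=\sum_{b\ne a}\ell_{ab}(x_a-x_b)$ with $\ell_{ab}\ge0$, and let $\sigma\ge0$. Suppose that $\sigma>0$, or that some $b$ has $\ell_{ab}>0$ for all $a\ne b$. Then $\sigma+L$ is invertible on vectors modulo constants.
\end{lemma}
\begin{proof}
Let $x$ be real and $(\sigma+L)x=c\one$. Evaluating at a maximum and a minimum gives $\sigma\max x\le c\le\sigma\min x$. If $\sigma>0$, then $x$ is constant. If $\sigma=0$, then $c=0$, and the same two equations give $\max x=x_b=\min x$.
\end{proof}

Only one regularized chart is needed. Partition the satellites into blocks $a=1,\dots,k$, with nonzero masses $\mu_i$ and $M_a=\sum_{i\in a}\mu_i$. For $i\in a$, put $\alpha_i=\mu_i/M_a$ and
\begin{equation}\label{eq:chart}
 \eps=s^3,\qquad q_i=R_{\theta_a}\bigl((\varrho_a,0)+sy_i\bigr),\qquad
 \sum_{i\in a}\alpha_iy_i=0,
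\end{equation}
where $R_\theta$ is rotation through $\theta$. Within a block write $r_{ij}=sd_{ij}$. With $\bar G_a=\sum_{i\in a}\alpha_iG_i$, replace the equations by
\[
 E_a=\bar G_a\cdot R_{\theta_a}(1,0),\qquad
 \bar T_a=\sum_{i\in a}\alpha_iT_i,\qquad
 W_i=s^{-1}R_{-\theta_a}(G_i-\bar G_a).
\]
This is an invertible row operation when $s\varrho_a\ne0$. Internal forces cancel in $E_a$ and $\bar T_a$, so the new rows are analytic at $s=0$, provided the blocks are separated and $d_{ij}\ne0$. At $s=0$ we have $E_a=\varrho_a-\varrho_a^{-2}$. If also all $\varrho_a=1$, then
\begin{equation}\label{eq:limit-rows}
 \bar T_a=-(AM)_a,\qquad
 W_i=\begin{pmatrix}3&0\\0&0\end{pmatrix}y_i
 -\sum_{j\in a\setminus\{i\}}\mu_j\frac{y_i-y_j}{d_{ij}^3}.
\end{equation}
A \emph{base point} is a root with $s=0$, $\varrho=\one$ and $y_i=(\xi_i,0)$. At a base point, let $L_a$ be the operator of Lemma~\ref{lem:max} on the block $a$, with the possibly complex coefficients $\ell_{ij}=\mu_j/d_{ij}^3$.

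\begin{proposition}\label{prop:local}
Consider a base point at which every $L_a$ and $3+2L_a$ is invertible modulo constants.
\begin{enumerate}
\item[(i)] If the differential of $AM$ with respect to $(\theta,M)$ has rank $k-1$, then no nearby solution with $s\ne0$ belongs to $\Sigma$.
\item[(ii)] Suppose the data are real, the masses and distances are positive, and $\theta$ is a nondegenerate critical point of $V$ modulo rotation. Then, at fixed $\mu$, the base point has a unique continuation to small $s>0$, up to rotation. It is nondegenerate, with Morse index $\ind V+N-k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Keep $s$ and the fractions $\alpha_i$ fixed. At $s=0$, the rows $E$ depend only on $\varrho$, and the rows $\bar T$ do not depend on $y$. The differential is therefore block triangular. Its diagonal blocks are $3I_k$, the differential of $-AM$, and the operators $(3+2L_a)\oplus(-L_a)$ on vectors of weighted mean zero. In (i) its rank is at least $k+(k-1)+2(N-k)=2N-1$, and this persists nearby. Neither the normalization of $M$ nor the rotation slice affects the rank at a solution.

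In (ii), the same computation at fixed $M$ allows us to apply the implicit function theorem. For the index, write
\[
 \Phi=\sum_aM_a\Bigl(\frac1{\varrho_a}+\frac{\varrho_a^2}2\Bigr)
 +s^2\Psi_1(\varrho,y,s)+s^3\Psi_2(\varrho,\theta,y,s).
\]
Here $\Psi_1,\Psi_2$ are analytic, and $\Psi_2=V+\text{const}$ at $s=0$, $\varrho=\one$. Scale the variations of $(\varrho,y,\theta)$ by $(1,s^{-1},s^{-3/2})$. The Hessian then converges to a block diagonal form. Its negative directions are those of $D^2V$ and the $N-k$ directions belonging to the operators $-L_a$.
\end{proof}

\section{Uniform geometry and collision limits}\label{sec:limits}

In this section $\eps\to0$ along a sequence of solutions, with no condition on $\mu$. The first lemma is the statement on radii in~\cite[Proposition~4.1]{Xiao}, for arbitrary $N$.

\begin{lemma}\label{lem:radii}
Along physical solutions, $\rho_i\to1$ for every $i$.
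\end{lemma}
\begin{proof}
Pass to subsequences as needed. If $R=\max\rho_i\to\infty$, take all satellites for which $q_i/R$ has a given limit $u\ne0$. Internal forces cancel in the mass-weighted average of their equations, leaving $Ru+o(R)=0$. Thus the radii are bounded.

If the set $C$ of satellites with $q_i\to0$ is nonempty, then
\[
 0=\sum_{i\in C}\mu_iq_i\cdot G_i
 \le\sum_{i\in C}\mu_i\bigl(\rho_i^2-\rho_i^{-1}+O(\eps\rho_i)\bigr)<0,
\]
a contradiction. Finally, averaging over all satellites with a given limit $u\ne0$ gives $F(u)=0$, so $|u|=1$.
\end{proof}

Put
\[
 e_{ij}=q_{ij}/r_{ij},\qquad \kappa_{ij}=m_j/r_{ij}^3,\qquad \nu_{ij}=\mu_j/r_{ij}^3.
\]
A sequence of complex solutions with $\eps\to0$ is \emph{tame} if the following hold:
\begin{itemize}
\item $\rho_i\to1$, and all $q_i$, $e_{ij}$, $\kappa_{ij}$ have finite limits;
\item all ratios $r_{ij}/r_{kl}$ converge in $\C\cup\{\infty\}$;
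\item $r_{ik}/r_{jk}\to1$ whenever $r_{ij}/r_{ik}\to0$.
\end{itemize}
Since $e_{ij}$ is bounded and $e_{ij}\cdot e_{ij}=1$, the number $|r_{ij}|$ is comparable to the Hermitian norm of $q_{ij}$.

A \emph{class} consists of all satellites with a given limiting position $u$. A \emph{cluster} is a set $v$ of at least two satellites such that $r_{ij}\to0$ and $r_{ij}/r_{ik}\to0$ for $i,j\in v$ and $k\notin v$. Clusters are nested or disjoint, and each class is a singleton or a maximal cluster. The \emph{parts} of a cluster are its maximal proper subclusters and its remaining singletons. All distances between different parts are comparable. Hence the classes and clusters form a rooted tree with $N$ leaves.

For a cluster $v$, choose a member $i_a$ of each part $a$, and put $\delta=r_{i_1i_2}$. Write $m(a)$ and $\mu(a)$ for total masses, and set
\[
 y_a=\lim\frac{q_{i_a}-q_{i_1}}\delta,\qquad
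 d_{ab}=\lim\frac{r_{i_ai_b}}\delta,\qquad w_a=\lim\frac{m(a)}{\delta^3}.
\]
The boundedness of $\kappa$ implies $w_a=0$ unless $a$ is a singleton. Let $u$ be the limiting position of $v$, let $u^\perp=R_{\pi/2}u$, and write $y_a=\xi_au+\eta_au^\perp$.

\begin{lemma}\label{lem:cluster}
Let $v$ be a cluster of a tame sequence, and let $i\in v$. Suppose that $e_{ij}\to\pm u$ for each $j\notin v$ with $\lim\kappa_{ij}\ne0$. Put $\sigma=\sum_{j\notin v}\lim\kappa_{ij}$, and let $L$ have coefficients $\ell_{ab}=w_b/d_{ab}^3$. Then
\begin{equation}\label{eq:cluster}
 (3+2\sigma-L)\xi\equiv0,\qquad(\sigma+L)\eta\equiv0
 \qquad\text{modulo constants}.
\end{equation}
\end{lemma}
\begin{proof}
Take the limit of $(G_{i_a}-G_{i_1})/\delta$. A source $j$ in the same part as $i_a$ contributes $O(q_{i_aj}/\delta)\to0$. The other parts of $v$ give $-Ly$. The function $F$ and the sources outside $v$ contribute their derivative, whose limit is
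\[
 3uu^T+\sum_{j\notin v}\lim\kappa_{ij}(3e_{ij}e_{ij}^T-I)
 =(3+2\sigma)uu^T-\sigma u^\perp(u^\perp)^T.
\]
The last condition of tameness ensures that all members of $v$ use the same branch of the distance to an outside source.
\end{proof}

\begin{proposition}\label{prop:strings}
Every sequence of physical solutions with $\eps\to0$ has a tame subsequence for which the satellites split into sets, called \emph{strings}, with the following properties.
\begin{enumerate}
\item[(a)] A string with several members is a cluster, and $e_{ij}\to\pm u$ within it. It contains a satellite $l$ with $\lim\kappa_{il}>0$ for all its other members $i$.
\item[(b)] If $i,j$ belong to one class and to different strings, then $e_{ij}\to\pm u^\perp$.
\item[(c)] If $i,j$ belong to different strings, then $\nu_{ij}$ is bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
Extract limits of the positions, directions and distance ratios, so that the tree is defined. Each step below proceeds from larger clusters to smaller ones.

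We first bound $\kappa$. Suppose that $\kappa_{ij}$ is bounded for $i\in v$, $j\notin v$, as it is when $v$ is a class. For $i\in v$,
\[
 G_i=E(q_i)-\sum_{j\in v\setminus\{i\}}m_jq_{ij}/r_{ij}^3,
\]
where $E$ has bounded Lipschitz constant on the convex hull of $v$. Pair this with $m_i(q_i-\bar q)$, where $\bar q$ is the center of mass of $v$, and sum. With $i<j$ ranging over $v$, we get
\[
 \sum_{i<j}\frac{m_im_j}{r_{ij}}
 =\frac1{m(v)}\sum_{i<j}m_im_j\,q_{ij}\cdot\bigl(E(q_i)-E(q_j)\bigr)
 \le\frac{C\delta^2}{m(v)}\sum_{i<j}m_im_j.
\]
Thus $m(v)=O(\delta^3)$. This continues the induction, and a further subsequence is tame.

Next apply Lemma~\ref{lem:cluster}, whose hypothesis holds for classes. If $\sigma=0$ and all $w_a=0$, then $\xi$ is constant; call $v$ \emph{tangential}. Otherwise Lemma~\ref{lem:max} shows that $\eta$ is constant; call $v$ \emph{radial}. In both cases the hypothesis passes to the parts of $v$. In a radial cluster $\xi$ is not constant, so some singleton part has positive weight. Every subcluster of it therefore has $\sigma>0$ and is radial. Define the strings to be the maximal radial clusters and the remaining singletons. This proves (a) and (b).

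For (c), let $v$ be tangential, and suppose that $\nu_{ij}$ is bounded for $i\in v$, $j\notin v$. The contribution to $T_i$ of $X$ and of the sources outside $v$ is $\hat E(q_i)$, where $\hat E$ again has bounded Lipschitz constant. Let $\varphi_i$ be the argument of $q_i$. Let $\psi_i$ be the argument of a fixed member of the string of $i$, and let $\bar\psi$ be the mass-weighted mean of $\psi$ on $v$. The equation $\sum_{i\in v}\mu_i(\psi_i-\bar\psi)T_i=0$ reads
\[
 {\sum_{i<j}}'\mu_i\mu_j\rho_i\rho_j
 \frac{(\psi_i-\psi_j)\sin(\varphi_i-\varphi_j)}{r_{ij}^3}
 =-\frac1{\mu(v)}{\sum_{i<j}}'\mu_i\mu_j(\psi_i-\psi_j)\bigl(\hat E(q_i)-\hat E(q_j)\bigr),
\]
where the sums run over pairs of $v$ in different strings. By (a) and (b), each term on the left is $(1+o(1))\mu_i\mu_j/r_{ij}$. As before, $\mu(v)=O(\delta^3)$, and (c) follows.
\end{proof}

\section{Generic complex limits}\label{sec:complex}

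We can now bound the dimension of the singular set near $\eps=0$.

\begin{proposition}\label{prop:singular}
An irreducible component $Z$ of $\Sigma$ containing physical solutions with $\eps\to0$ has dimension at most $N-1$.
\end{proposition}

Suppose for the rest of this section that $\dim Z\ge N$. Take a sequence of physical solutions in $Z$ as in Proposition~\ref{prop:strings}. Its partition into strings is fixed from now on. Let $\alpha_i$ be the fraction of the mass of its string carried by satellite $i$. Consider the rational functions
\begin{equation}\label{eq:coords}
 \begin{gathered}
 \eps,\quad\mu_i,\quad\alpha_i,\quad q_i,\quad\rho_i,\quad r_{ij},\quad e_{ij},\quad
 h_{ijk}=\frac{r_{ij}}{r_{ij}+r_{ik}},\\
 \kappa_{ij}\ \text{within strings},\qquad\nu_{ij}\ \text{between strings}.
 \end{gathered}
\end{equation}
They embed a Zariski open subset of $Z$, containing its physical points, in an affine space. Let $\bar Z$ be the closure of the image; the Zariski and classical closures agree. All the functions \eqref{eq:coords} are bounded on our sequence, so we may assume that it converges to a point $p\in\bar Z$.

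By the principal ideal theorem, $\bar Z\cap\{\eps=0\}$ has a component $D$ through $p$ of dimension at least $N-1$. It is defined over $\overline\Q$. Its generic points over $\overline\Q$ are dense in the classical topology, since the other points lie in countably many proper subvarieties. We can therefore choose $p'\in D$, as close to $p$ as we wish, with
\begin{equation}\label{eq:lower}
 \trdeg_\Q\Q(p')\ge N-1.
\end{equation}
The finitely many conditions of closeness used below depend only on $p$. Choose a sequence in $Z$ converging to $p'$, along which all distance ratios converge in $\C\cup\{\infty\}$. Limits and clusters now refer to this sequence unless $p$ is named.

\begin{lemma}\label{lem:transfer}
The sequence is tame. Each of its clusters is a cluster at $p$, and each string with several members is one of its clusters. In a cluster contained in a string, $\eta$ is constant.
\end{lemma}
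\begin{proof}
A coordinate that is nonzero at $p$ is nonzero at $p'$. Clusters are defined by the vanishing of certain $r_{ij}$ and $h_{ijk}$, so every cluster at $p'$ is one at $p$. If $r_{ij}/r_{ik}\to0$, then the same holds at $p$, where $h_{kij}=1/2$. The limit of $r_{ik}/r_{jk}$ is $\pm1$, and closeness selects $+1$.

Between strings, $\kappa_{ij}=\eps\nu_{ij}\to0$. Within a string, take $l$ as in Proposition~\ref{prop:strings}(a). Then $\kappa_{il}(p')\ne0$, so $r_{il}\to0$. For $k$ outside the string, $(r_{il}/r_{kl})^3=\kappa_{kl}/\kappa_{il}\to0$. Thus the string is a cluster. It follows that $\kappa_{ij}q_{ij}\to0$ for all pairs. Equation \eqref{eq:G} gives $\rho_i^3\to1$, and closeness gives $\rho_i\to1$. The sequence is tame.

Let $v$ be a cluster in a string, and assume the last assertion for the larger clusters of that string. Then Lemma~\ref{lem:cluster} applies. The coefficients
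\[
 \sigma=\sum_{j\notin v}\kappa_{i_1j},\qquad\ell_{ab}=\sum_{j\in b}\kappa_{i_aj}
\]
are polynomials in the coordinates \eqref{eq:coords}, and are nonnegative at $p$. If $v$ is the whole string, the part $b$ containing $l$ has $\ell_{ab}(p)>0$ for all $a\ne b$. Otherwise $l\notin v$, since $l$ is a singleton part of the string at $p$, and so $\sigma(p)>0$. By Lemma~\ref{lem:max}, $\sigma+L$ is invertible modulo constants at $p$, hence at $p'$. Now \eqref{eq:cluster} shows that $\eta$ is constant.
\end{proof}

Each cluster is thus contained in a string or is a union of several strings. We attach data to the root and to each cluster, and identify their equations.

\emph{The root.} Let $C=1,\dots,k_0$ label the classes, with positions $(\cos\theta_C,\sin\theta_C)$ and masses $M_C=\lim\mu(C)$. Along the physical sequence, choose convergent arguments of the $q_i$, in a fixed order and within an interval of length less than $2\pi$. Choose the complex angles at $p'$ near their limits, and order the classes by one representative each. If $i$ precedes $j$ and they lie in different strings, Proposition~\ref{prop:strings} gives
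\[
 e_{ji}=R_{(\theta_i+\theta_j)/2}(0,1)\qquad\text{at }p.
\]
For different classes at $p'$, this identity holds up to sign, and closeness fixes the sign. Hence the distances between classes are exactly those used in \eqref{eq:AV}.

Average \eqref{eq:torque} over a string with the weights $\alpha_i$. The internal terms cancel. Other strings of the same class contribute $O(\nu_{ij}q_{ij})\to0$. We obtain
\begin{equation}\label{eq:root}
 A(\theta)M=0,\qquad\sum_CM_C=1.
\end{equation}
Since $\nu$ is bounded between strings, $M_C=0$ unless $C$ is a single string. The root data are $(t,M)$.

\emph{A cluster contained in a string.} Its data are $(\xi,w)$. We have $\eta=0$ and $d_{ab}=\pm(\xi_a-\xi_b)$. The first equation in \eqref{eq:cluster} is therefore of the form \eqref{eq:line}, with $\lambda=3+2\sigma$.

\emph{A cluster made of several strings.} Here $\sigma=0$ and $w=0$, so Lemma~\ref{lem:cluster} gives $\xi=0$ and $d_{ab}=\pm(\eta_a-\eta_b)$. Its data are $(\eta,w')$, where $w'_a=\lim\mu(a)/\delta^3$. This weight vanishes unless the part $a$ is a single string. Choose a string in each part, average \eqref{eq:torque} over it, and divide the differences of these equations by $\delta$. Other strings in the same part contribute $O(\nu_{ij}q_{ij}/\delta)\to0$. The sources outside $v$ and the vector $X$ contribute the derivative of $\hat E$ in the direction $u^\perp$. Its limit is, for $i\in v$,
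\[
 \gamma=u^\perp\times X+\sum_{j\notin v}\nu_{ij}
 \bigl(u^\perp\times q_{ij}+u\times(I-3e_{ij}e_{ij}^T)u^\perp\bigr),
\]
evaluated at $p'$. Thus $\gamma\eta_a+\sum_{b\ne a}w'_b(\eta_a-\eta_b)/d_{ab}^3$ is independent of $a$. This is \eqref{eq:line} with $\lambda=-\gamma$.

\begin{lemma}\label{lem:dimension}
The classes are exactly the strings, no string has a proper subcluster, and every $\mu_i(p')$ is nonzero. Equality holds in Proposition~\ref{prop:circle} for the root data.
\end{lemma}
\begin{proof}
All coordinates of $p'$ are rational functions of the data, with coefficients in $\overline\Q$. The root data give $q_i$ and $r_{ij}$. In a string with several members, $\alpha_j=w_{\{j\}}/\sum_aw_a$ for a singleton part, and $\alpha_j=0$ otherwise. The denominator is nonzero because $\alpha_l\sum_aw_a=w_{\{l\}}\ne0$. Next, $\mu_j=M_C\alpha_j$ for $j\in C$. The quantities $e_{ij}$, $\kappa_{ij}$ and $\nu_{ij}$ are determined by the fractions $\alpha$ and the data of the smallest cluster containing $i,j$, or of the root if there is none. Finally, $h_{ijk}$ is $0$, $1$, or determined by two distances in a single set of data.

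List the root first, then the clusters contained in strings, and then the other clusters. Within each group, put larger clusters before their subclusters. For every cluster, $\lambda$ lies in the field generated over $\overline\Q$ by the earlier data. If $v$ has $k_v$ parts, Proposition~\ref{prop:circle} and Lemma~\ref{lem:line} give
\[
 \trdeg_\Q\Q(p')\le(k_0-1)+\sum_v(k_v-1)=N-1.
\]
The last equality holds for any rooted tree with $N$ leaves. By \eqref{eq:lower}, each individual bound is attained.

At the root, this gives $M_C\ne0$ for all $C$, so each class is a single string. For a string with several members, $\lambda=3$, so Lemma~\ref{lem:line} gives $w_a\ne0$ for every part. All its parts are therefore singletons with $\alpha_j\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
Use the chart \eqref{eq:chart}, with the strings as blocks and $s$ a cube root of $\eps$. Within a string, $(r_{ij}/s)^3=\mu_j/\kappa_{ij}$ has a finite nonzero limit by Lemma~\ref{lem:dimension}. By Lemma~\ref{lem:transfer}, a subsequence converges in the chart to a base point.

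The operator $L_a$ has coefficients $\kappa_{ij}(p')$. With the coefficients $\kappa_{ij}(p)$ instead, both $L_a$ and $3+2L_a$ are invertible modulo constants, by Proposition~\ref{prop:strings}(a) and Lemma~\ref{lem:max}. The same is then true at $p'$. Lemma~\ref{lem:dimension} and Proposition~\ref{prop:circle} show that the differential of $AM$ has rank $k_0-1$. By Proposition~\ref{prop:local}(i), the subsequence eventually leaves $\Sigma$. This contradicts $Z\subset\Sigma$.
\end{proof}

\section{The common threshold and the number of solutions}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\Sigma$ has finitely many irreducible components. By Proposition~\ref{prop:singular}, there is $\delta_N>0$ such that no component of dimension at least $N$ contains a physical solution with $\eps<\delta_N$. The other components project into a proper algebraic subset of mass space.

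The physical solutions outside $\Sigma$ form a smooth semialgebraic manifold of dimension $N$. Such a solution is degenerate exactly when it is a critical point of the projection to the masses. By the semialgebraic Sard theorem~\cite[Section~9.6]{BCR}, the critical values form a semialgebraic set of dimension less than $N$. A single nonzero real polynomial $P_N$ vanishes on both exceptional sets.
\end{proof}

A \emph{pattern} is a partition of the satellites into blocks, with a linear order on each block and a cyclic order on the set of blocks. By Proposition~\ref{prop:strings}, the ratio $|\rho_i-\rho_j|/r_{ij}$ tends to $1$ within a string and to $0$ between strings. Moreover, different strings eventually occupy disjoint arcs of arguments. Arguing by sequences, we can decrease $\delta_N$ so that every physical solution with $\eps<\delta_N$ has the following properties:
\begin{itemize}
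\item no ratio $|\rho_i-\rho_j|/r_{ij}$ lies in $[1/3,2/3]$;
\item the pairs with ratio greater than $2/3$ define an equivalence relation;
\item its equivalence classes occupy disjoint arcs.
\end{itemize}
Order each equivalence class by radius, and order the classes counterclockwise. This assigns a pattern to each solution, and the pattern is locally constant in $(\eps,\mu,q)$.

\begin{proposition}\label{prop:enumerate}
For almost every $\mu\in\M$ and all sufficiently small $\eps$, depending on $\mu$, the following holds. The central configurations with a given pattern of $k$ blocks correspond bijectively to the critical points of $V$ in that cyclic order, modulo rotation, for the block masses $M_a$. They are nondegenerate, with Morse index $\ind V+N-k$.
\end{proposition}
\begin{proof}
Choose $\mu$ so that Theorem~\ref{thm:coorbital} applies to the block masses of every partition. Critical points of $V$ are then finite in number. Indeed, the cut sums $\sum_{a\in J}\partial_{\theta_a}V$ exclude their accumulation at a collision: take $J$ to be the first member of a colliding group, whose singular terms all have one sign.

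On each block, the equation $W=0$ with $y_i=(\xi_i,0)$ is the critical point equation of
\[
 \frac32\sum_i\mu_i\xi_i^2+\sum_{i<j}\frac{\mu_i\mu_j}{|\xi_i-\xi_j|}.
\]
This function is proper and strictly convex for each order, so it has exactly one critical point there. Its weighted mean is zero. Lemma~\ref{lem:max} and Proposition~\ref{prop:local}(ii) continue each resulting base point uniquely.

Conversely, apply Proposition~\ref{prop:strings} to a sequence with this fixed $\mu$. Different strings stay apart because $\nu$ is bounded. Within a string, all distances are comparable to $\eps^{1/3}$, by (a) and the boundedness of $\kappa$. A subsequence therefore converges to one of these base points, and local uniqueness completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix a pattern with $k$ blocks. Its solutions form an open and closed subset of the physical solutions with $\eps<\delta_N$. Their projection to the connected set $(0,\delta_N)\times\M$ is proper, by Shub's exclusion of collisions for masses in compact sets~\cite{Shub,MoeCC}. The Brouwer degree of $\nabla\Phi$ on the slice, taken around the solutions with this pattern, is consequently independent of $(\eps,\mu)$.

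We compute it using Proposition~\ref{prop:enumerate}. The angles in one cyclic order, modulo rotation, form an open simplex. On this simplex $V$ is a proper Morse function, bounded below, with finitely many critical points. Hence $\sum(-1)^{\ind V}=1$, and the degree is $(-1)^{N-k}$. Every pattern therefore occurs for every $\mu\in\M$ and $0<\eps<\delta_N$. The number of patterns is
\[
 \sum_{k=1}^N\frac{N!}k\binom{N-1}{k-1}=(2^N-1)(N-1)!.\qedhere
\]
\end{proof}

\end{document}
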